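\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LC}{\mathsf{C}}
\newcommand{\heq}{\leftrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Iso}{Iso}

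\title{When do infinitely many homomorphism counts help?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A left query algorithm decides a property of database instances from the numbers of homomorphisms from finitely many fixed instances. Ten Cate, Dalmau, Kolaitis, and Wu proved that, for properties closed under homomorphic equivalence, it is enough to know which of these numbers are non-zero. We extend their theorem to infinite families of bounded treedepth. Our main result is that two instances receiving homomorphisms from the same instances of treedepth at most $q$ can be replaced by homomorphically equivalent ones that receive the same number of homomorphisms from all these instances at once. It follows that a property closed under homomorphic equivalence and determined by the counts from any family of bounded treedepth has a finite Boolean query algorithm. If it is definable in counting logic with $k$ variables and quantifier rank $q$, then it is a Boolean combination of conjunctive queries with the same two parameters. Among restrictions on the Gaifman graph, bounded treedepth is exactly the condition that guarantees a finite Boolean algorithm. Finally, we prove the analogue for right query algorithms whose acceptance condition is semialgebraic.
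\end{abstract}

\section{Introduction}

Suppose that we must decide whether a database instance $A$ has some property, and that all we can learn about $A$ are the answers to the Boolean conjunctive queries on a list fixed in advance. Under set semantics, the query with canonical instance $F$ tells us whether there is a homomorphism from $F$ to $A$. Under bag-set semantics, it tells us how many there are. Answers of the second kind can separate homomorphically equivalent instances, and answers of the first kind cannot. Ten Cate, Dalmau, Kolaitis, and Wu~\cite{CDKW} proved that, for a finite list, this is the only advantage of counting. If a class is closed under homomorphic equivalence and is determined by the counts from a finite set $\cF$ of connected instances, then it is determined by which members of $\cF$ map to the input.

Finite lists do not even capture all first-order properties~\cite{CFLX}, and the lists that correspond to logics are infinite. For example, the counts from all instances of treedepth at most $q$ carry the same information as the sentences of quantifier rank $q$ with counting quantifiers~\cite{Grohe,DJR}. The proof in~\cite{CDKW} solves an interpolation problem with one equation per query, so it does not apply to infinite lists. Moreover, as noted there, the theorem is false for the list of all trees. In this paper we ask how far it extends.

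Our main result (Theorem~\ref{thm:main}) concerns the family $\cF$ of all connected instances of treedepth at most $q$, together with finitely many further connected instances. If the same members of $\cF$ map to $A$ and to $B$, then there are instances $A'$ and $B'$, homomorphically equivalent to $A$ and $B$ respectively, with identical counts from all members of $\cF$. The case $q=0$ gives the theorem of~\cite{CDKW}. The proof is short and self-contained. It multiplies formal differences of instances so that, for every query, one of the factors vanishes.

We then treat an arbitrary family $\cF$ of bounded treedepth. Here the Boolean answers to the same queries may be insufficient. We show that there is always a finite set $\cF^*$ whose Boolean answers decide exactly those classes that are closed under homomorphic equivalence and determined by the counts from $\cF$ (Theorem~\ref{thm:finite}). For the families that correspond to counting logic with $k$ variables and quantifier rank $q$, we show that $\cF^*\subseteq\cF$. Thus, in a sentence invariant under homomorphic equivalence, counting quantifiers and quantifier alternation can be eliminated at no cost in variables or rank (Corollary~\ref{cor:logic}).

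The treedepth hypothesis cannot be weakened to any other restriction on Gaifman graphs (Theorem~\ref{thm:converse}). Furthermore, counting is strictly stronger than existence, over a suitable schema, for every family of bounded degeneracy that contains the trees (Theorem~\ref{thm:help}). This includes the families of bounded treewidth and the planar instances.

Finally, \cite{CDKW} asks whether counting also fails to help right query algorithms, which count homomorphisms out of the input. We do not settle this question in full. We answer it positively when acceptance is decided by polynomial equations and inequalities between the counts (Theorem~\ref{thm:right}).

\medskip\noindent\textbf{Related work}\quad
Query algorithms go back to Bielecki and Van den Bussche~\cite{BV} and to Chen et al.~\cite{CFLX}. Their adaptive versions were studied further by ten Cate, Kolaitis, and Kristj\'ansson~\cite{CKK}.

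Besides~\cite{CDKW}, the closest results are due to Rossman. He proved in~\cite{Ros08} that, for every $q$, there is an $m$ such that finite structures agreeing on existential positive sentences of rank $m$ have homomorphically equivalent companions agreeing on first-order sentences of rank $q$. His $m$ is non-elementary in $q$. Our Corollary~\ref{cor:companions} has $m=q$ and allows counting quantifiers. In~\cite{Ros25}, Rossman showed that a first-order sentence preserved under homomorphisms in the finite has an existential positive equivalent of the same rank and variable width. That proof applies a Cai--F\"urer--Immerman (CFI) construction~\cite{CFI} to cores, and we borrow this step in Theorem~\ref{thm:cfi}. Since CFI constructions also defeat counting quantifiers, we claim no novelty for sentences preserved under homomorphisms. Our logical results add the statement about pairs of instances and the classes that are only closed under homomorphic equivalence.

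The use of direct sums and products to realize polynomials comes from~\cite{CDKW}. Our splitting of a product into even and odd terms resembles the CFI construction.

\section{Basic Notions}

\noindent\textbf{Instances and homomorphisms}\quad
A \emph{schema} is a finite set of relation symbols of positive arities. An \emph{instance} $A$ is a finite structure over a schema, with domain $\dom(A)$. It may be empty, and it may have \emph{isolated} elements, which occur in no fact (see Remark~\ref{rem:adom}). Graphs are finite, simple, and undirected. The \emph{Gaifman graph} of $A$ has vertex set $\dom(A)$ and joins distinct elements that occur in a common fact. An instance or a graph is \emph{connected} if it has exactly one component.

We write $A\to B$ if there is a homomorphism from $A$ to $B$, and $A\heq B$ if $A\to B$ and $B\to A$. A class of instances is \emph{$\heq$-closed} if it is closed under this equivalence. A \emph{core} is an instance all of whose endomorphisms are automorphisms. Every instance is equivalent to a core that is one of its subinstances. This core is unique up to isomorphism, and it is connected if the instance is. The \emph{canonical query} of $F$ is the conjunctive query that holds in $A$ exactly when $F\to A$.

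\medskip\noindent\textbf{Homomorphism counts and profiles}\quad
We write $\hom(F,A)$ for the number of homomorphisms from $F$ to $A$. For a possibly infinite family $\cF$, the \emph{profile} $\hom_\N(\cF,A)$ is the vector $(\hom(F,A))_{F\in\cF}$. The \emph{Boolean profile} $\hom_\B(\cF,A)$ records which of its entries are non-zero. We write $\oplus$ for disjoint union, $\otimes$ for direct product, and $nA$ for the sum of $n$ copies of $A$. The following facts are standard.

\begin{proposition}\label{prop:basic}
For all instances, $\hom(F,A\otimes B)=\hom(F,A)\hom(F,B)$ and $\hom(F\oplus F',A)=\hom(F,A)\hom(F',A)$. If $F$ is connected, then $\hom(F,A\oplus B)=\hom(F,A)+\hom(F,B)$.
\end{proposition}

\noindent\textbf{Treedepth and counting logic}\quad
The \emph{treedepth} $\td(G)$ of a graph $G$ is $0$ if $G$ is empty, is $1+\min_v\td(G-v)$ if $G$ is connected, and is otherwise the maximum over the components of $G$. It does not increase when passing to a subgraph. The treedepth of an instance is that of its Gaifman graph. Let $\cT_q$ be the family of connected instances of treedepth at most $q$; thus $\cT_0=\emptyset$. The canonical queries of its members can be written with quantifier rank $q$, so $\cT_q$ contains only finitely many cores up to isomorphism~\cite{Ros08}.

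A \emph{$k$-pebble forest cover of depth $q$} of a graph is a forest order on its vertices together with a labeling $p$ by $\{1,\dots,k\}$, subject to three conditions: chains have at most $q$ vertices; adjacent vertices are comparable; and if $u<v$ are adjacent, then $p(u)\neq p(w)$ whenever $u<w\le v$. Let $\cT^k_q$ be the family of connected instances whose Gaifman graph has such a cover. Then $\cT^k_q\subseteq\cT^q_q=\cT_q$, and $\cT^k_\infty=\bigcup_q\cT^k_q$ consists of the connected instances of treewidth less than $k$.

Let $\LC^k_q$ be first-order logic with the counting quantifiers $\exists^{\ge t}$, restricted to $k$ variables and quantifier rank $q$. The next result is due to Dawar, Jakl, and Reggio, who extended theorems of Dvo\v{r}\'ak~\cite{Dvorak} and Grohe~\cite{Grohe}.

\begin{theorem}[\cite{DJR}]\label{thm:djr}
Let $k\geq 1$ and $1\le q\le\infty$. Two instances $A$ and $B$ satisfy the same $\LC^k_q$-sentences if and only if $\hom_\N(\cT^k_q,A)=\hom_\N(\cT^k_q,B)$.
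\end{theorem}

\section{Finite and Infinite Families of Queries}

\begin{definition}
Let $\cC$ be a class of instances, let $\cF$ be a family of instances, and let $\mathbb K\in\{\B,\N\}$.
\begin{itemize}
\item $\cC$ is \emph{determined by $\hom_{\mathbb K}(\cF,\cdot)$} if any two instances with the same value of $\hom_{\mathbb K}(\cF,\cdot)$ are both in $\cC$ or both outside $\cC$.
\item $\cC$ \emph{admits a left query algorithm over $\mathbb K$} if it is determined by $\hom_{\mathbb K}(\cF,\cdot)$ for some finite $\cF$.
\item \emph{Counting helps for $\cF$} if some $\heq$-closed class is determined by $\hom_\N(\cF,\cdot)$ but not by $\hom_\B(\cF,\cdot)$.
\end{itemize}
\end{definition}

A class determined by $\hom_\B(\cF,\cdot)$ is always $\heq$-closed and determined by $\hom_\N(\cF,\cdot)$. In this terminology, the main theorem of~\cite{CDKW} says that counting does not help for any finite family of connected instances. For an infinite family, it can help even at treedepth three.

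\begin{example}\label{ex:books}
Consider one binary relation $E$. For $i,j\ge0$, let $F_{i,j}$ consist of a fact $E(x,y)$, of $i$ further successors of $x$, and of $j$ further common successors of $x$ and $y$. Then $\td(F_{i,j})\le3$ and
\[
\hom(F_{i,j},A)=\sum_{(u,v)\in E^A}d(u)^i\,d(u,v)^j,
\]
where $d(u)$ counts the successors of $u$ and $d(u,v)$ counts the common successors of $u$ and $v$. By polynomial interpolation, these numbers determine the multiset of the pairs $(d(u),d(u,v))$ over all edges $(u,v)$.

If an edge $(u,v)$ has $d(u)=d(u,v)$, then $v$ is its own successor. Conversely, every loop is such an edge. Hence the counts determine the $\heq$-closed class of instances with a loop. The Boolean profile does not, because every $F_{i,j}$ maps to the transitive tournament on three vertices.
\end{example}

\section{Existence vs.\ Counting at Bounded Treedepth}

In Example~\ref{ex:books}, the counts detect an instance of small treedepth, the loop, that is missing from the family. Our main theorem shows that nothing of this kind happens once all instances of treedepth at most $q$ are present.

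\begin{theorem}\label{thm:main}
Let $q\ge0$, let $\cE$ be a finite set of connected instances, and let $\cF=\cT_q\cup\cE$. For all instances $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item $\hom_\B(\cF,A)=\hom_\B(\cF,B)$.
\item There are instances $A'\heq A$ and $B'\heq B$ with $\hom_\N(\cF,A')=\hom_\N(\cF,B')$.
\end{enumerate}
In particular, counting does not help for $\cF$.
\end{theorem}

The proof rests on the following notion. An \emph{$\cF$-exchange} for an instance $B$ is a pair $(X,Y)$ of instances such that
\begin{itemize}
\item $X\heq B$;
\item $Y$ maps to a finite, possibly empty, sum of members of $\cF$, each of which maps to $B$;
\item $\hom_\N(\cF,X)=\hom_\N(\cF,Y)$.
\end{itemize}
We construct exchanges by one operation. Let $(X_i,Y_i)_{i\in I}$ be a finite non-empty list of pairs. Its \emph{alternating product} is the pair $(X,Y)$ given by
\[
P_U=\bigotimes_{i\in U}Y_i\otimes\bigotimes_{i\in I\setminus U}X_i\quad(U\subseteq I),\qquad
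X=\bigoplus_{|U|\text{ even}}P_U,\qquad Y=\bigoplus_{|U|\text{ odd}}P_U .
\]
The product of the $X_i$ is a summand of $X$, and every summand of $Y$ maps to some $Y_i$. By Proposition~\ref{prop:basic}, every connected $F$ satisfies
\begin{equation}\label{eq:alt}
\hom(F,X)-\hom(F,Y)=\prod_{i\in I}\bigl(\hom(F,X_i)-\hom(F,Y_i)\bigr).
\end{equation}
So $F$ has equal counts into $X$ and $Y$ as soon as it has equal counts into one of the pairs.

\begin{lemma}\label{lem:union}
Let $B$ be an instance.
\begin{enumerate}
\item For every connected $F$, there is an $\{F\}$-exchange for $B$.
\item Let $\cF_1,\dots,\cF_m$ be families of connected instances, where $m\ge1$. If $B$ has an $\cF_i$-exchange for every $i$, then it has an $(\cF_1\cup\dots\cup\cF_m)$-exchange.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $X=\hom(F,F)\,B$ and $Y=\hom(F,B)\,F$. Note that $Y$ is empty if $F\not\to B$.

(2) Take the alternating product $(X,Y)$ of the given exchanges. Every $P_U$ maps to $B$, and $B\to P_\emptyset$, so $X\heq B$. Every summand of $Y$ maps to some $Y_i$, which gives the second condition. The third follows from~\eqref{eq:alt}.
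\end{proof}

Lemma~\ref{lem:union} takes care of finite families. For $\cT_q$, we use one factor for each element of $B$, and the factor for $b$ cancels all homomorphisms that send the root of the query to $b$. This is most easily done on Gaifman graphs.

For vertices of a graph, write $u\simeq v$ if they are equal or adjacent. Given a graph $G$, a \emph{$G$-colored graph} is a graph $X$ with a map $c\colon V(X)\to V(G)$ that preserves $\simeq$. We regard $G$ as colored by the identity. A \emph{morphism} of $G$-colored graphs is a map that preserves colors and $\simeq$, and $\mor(F,X)$ is the number of morphisms from $F$ to $X$.

The sum of $G$-colored graphs is their disjoint union. The product of $X$ and $Y$ consists of the pairs $(x,y)$ with $c(x)=c(y)$, where $(x,y)\simeq(x',y')$ if $x\simeq x'$ and $y\simeq y'$. With these operations, Proposition~\ref{prop:basic} and identity~\eqref{eq:alt} hold for $\mor$ in place of $\hom$.

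\begin{lemma}\label{lem:graph}
For every graph $G$ and every $q\ge0$, there are $G$-colored graphs $X$, $Y$, and $T$ such that
\begin{enumerate}
\item there is a morphism from $G$ to $X$;
\item there is a morphism from $Y$ to $T$, and $\td(T)\le q$;
\item $\mor(F,X)=\mor(F,Y)$ for every $G$-colored graph $F$ with $\td(F)\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $q$, for all $G$ at once. If $q=0$ or $G$ is empty, the only $F$ to consider is empty, and we take $X=G$ and $Y=T=\emptyset$. So let $q\ge1$ and let $G$ be non-empty.

Fix $b\in V(G)$. The \emph{cone} $Z^+$ of a $(G-b)$-colored graph $Z$ is obtained by adding one vertex of color $b$ and joining it to all vertices whose color is adjacent to $b$ in $G$. It is a $G$-colored graph. We have $(G-b)^+=G$ and $\td(Z^+)\le\td(Z)+1$, and every morphism extends to the cones.

For a $G$-colored graph $F$, let $F\setminus b$ be the result of deleting \emph{all} its vertices of color $b$. A morphism from $F$ to $Z^+$ must send these vertices to the new vertex. Every edge incident with one of them is then preserved automatically. Hence
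\begin{equation}\label{eq:cone}
\mor(F,Z^+)=\mor(F\setminus b,Z).
\end{equation}

Apply the induction hypothesis to $G-b$ and $q-1$, and let $X_b$, $Y_b$, and $T_b$ be the cones of the three graphs it provides. Then $G$ has a morphism to $X_b$, the graph $Y_b$ has a morphism to $T_b$, and $\td(T_b)\le q$. By~\eqref{eq:cone},
\begin{equation}\label{eq:kill}
\mor(F,X_b)=\mor(F,Y_b)\qquad\text{whenever }\td(F\setminus b)\le q-1 .
\end{equation}

Now let $(X,Y)$ be the alternating product of the pairs $(X_b,Y_b)$ for $b\in V(G)$, and let $T$ be the sum of the $T_b$. The graph $G$ has a morphism to the product of the $X_b$, which gives (1). Every summand of $Y$ has a morphism to some $Y_b$, which gives (2).

For (3), we may assume that $F$ is connected, since $\mor$ is multiplicative over the components of $F$. Choose a vertex $r$ with $\td(F-r)\le q-1$, and let $b$ be its color. Then $F\setminus b$ is a subgraph of $F-r$. By~\eqref{eq:kill}, the factor for $b$ in~\eqref{eq:alt} is zero.
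\end{proof}

For example, let $G$ be a triangle and $q=2$. Then $X$ is the sum of the spanning subgraphs of $G$ that lack an even number of edges, and $Y$ is the sum of those that lack an odd number. A colored star never uses the edge opposite to the color of its center, so the two counts agree.

To return to instances, let $B$ have Gaifman graph $G$ and let $X$ be a $G$-colored graph. Define the instance $B[X]$ on the domain $V(X)$ as follows:
\[
(x_1,\dots,x_r)\in R^{B[X]}\iff(c(x_1),\dots,c(x_r))\in R^B\ \text{ and }\ x_i\simeq x_j\text{ for all }i,j .
\]
Then $B[G]=B$, the coloring is a homomorphism $B[X]\to B$, and every morphism from $X$ to $Y$ is a homomorphism $B[X]\to B[Y]$. The Gaifman graph of $B[X]$ is a subgraph of $X$.

For a homomorphism $h\colon F\to B$, let $F_h$ be the Gaifman graph of $F$, colored by $h$. A map $g\colon\dom(F)\to V(X)$ with $c\circ g=h$ is a homomorphism $F\to B[X]$ exactly when it is a morphism from $F_h$ to $X$. Therefore
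\begin{equation}\label{eq:lift}
\hom(F,B[X])=\sum_{h\colon F\to B}\mor(F_h,X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(2)\Rightarrow(1)$ holds because equivalent instances have the same Boolean profile.

For $(1)\Rightarrow(2)$, we first show that every instance $B$ has an $\cF$-exchange. Apply Lemma~\ref{lem:graph} to the Gaifman graph of $B$. We obtain $B\to B[X]\to B$ and $B[Y]\to B[T]\to B$, and the components of $B[T]$ belong to $\cT_q$. By~\eqref{eq:lift}, the instances $B[X]$ and $B[Y]$ have the same counts from $\cT_q$. So they form a $\cT_q$-exchange for $B$, and Lemma~\ref{lem:union} extends it to an $\cF$-exchange.

Now assume (1), and let $(X_A,Y_A)$ and $(X_B,Y_B)$ be $\cF$-exchanges for $A$ and $B$. The instance $Y_A$ maps to a sum of members of $\cF$ that map to $A$. By (1) these members also map to $B$, so $Y_A\to B$. Symmetrically, $Y_B\to A$. Put
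\[
A'=X_A\oplus Y_B,\qquad B'=Y_A\oplus X_B .
\]
Then $A'\heq A$ and $B'\heq B$. Since the members of $\cF$ are connected, their counts into $A'$ and $B'$ agree summand by summand.
\end{proof}

\begin{remark}\label{rem:adom}
In~\cite{CDKW}, instances have no isolated elements. Theorem~\ref{thm:main} also holds under that convention, which removes from $\cF$ the one-element instance without facts. If $A$ and $B$ are both non-empty, they agree on this instance as well, so we can apply the theorem and then delete the isolated elements of $A'$ and $B'$. If one of them is empty, all remaining counts are zero, and $A'=A$ and $B'=B$ will do.
\end{remark}

Two instances satisfy the same existential positive sentences of rank $q$ exactly when they have the same Boolean profile over $\cT_q$~\cite{Ros08}. Theorems~\ref{thm:djr} and~\ref{thm:main} therefore give the following.

\begin{corollary}\label{cor:companions}
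Instances $A$ and $B$ satisfy the same existential positive sentences of quantifier rank $q$ if and only if there are instances $A'\heq A$ and $B'\heq B$ that satisfy the same sentences of quantifier rank $q$ with counting quantifiers.
\end{corollary}

\section{Finite Boolean Algorithms from Infinite Families}

We now consider an arbitrary family of bounded treedepth. As Example~\ref{ex:books} shows, its counts may reveal the Boolean answers to queries outside the family. The next result says that these answers are all they reveal about $\heq$-closed classes.

\begin{theorem}\label{thm:finite}
Let $\cF\subseteq\cT_q$. Let $\cF^*$ be the finite set of cores $K\in\cT_q$, taken up to isomorphism, for which $\{A:K\to A\}$ is determined by $\hom_\N(\cF,\cdot)$. For every class $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is $\heq$-closed and determined by $\hom_\N(\cF,\cdot)$.
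\item $\cC$ is determined by $\hom_\B(\cF^*,\cdot)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is immediate from the definition of $\cF^*$. For the converse, we adapt the usual description of the congruences of a finite distributive lattice.

Let $\sim$ be the least equivalence relation that contains $\heq$ and relates instances with the same value of $\hom_\N(\cF,\cdot)$. A class as in (1) is closed under $\sim$. By Proposition~\ref{prop:basic}, $A\sim B$ implies $A\oplus D\sim B\oplus D$. Let $\cJ$ be the set of cores in $\cT_q$, taken up to isomorphism; it is partially ordered by $\to$. Since $\cF\subseteq\cT_q$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:J}
\hom_\B(\cJ,A)=\hom_\B(\cJ,B)\quad\Longrightarrow\quad A\sim B .
\end{equation}

For $K\in\cJ$, let $K^-$ be the sum of the members of $\cJ$ strictly below $K$. We claim that $K\sim K^-$ if $K\notin\cF^*$. In that case there are instances $D$ and $D'$ with the same counts from $\cF$ such that $K\to D$ and $K\not\to D'$. By Proposition~\ref{prop:basic},
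\[
K\heq(K\otimes D)\oplus K^-\sim(K\otimes D')\oplus K^- .
\]
Every member of $\cJ$ that maps to $K\otimes D'$ is strictly below $K$. So the last instance has the same Boolean profile over $\cJ$ as $K^-$, and the claim follows from~\eqref{eq:J}.

Now suppose that $\hom_\B(\cF^*,A)=\hom_\B(\cF^*,B)$. List the members of $\cJ$ that map to $B$ but not to $A$ as $K_1,\dots,K_s$, so that $K_i\to K_j$ implies $i\le j$. None of them is in $\cF^*$. Put $A_i=A\oplus K_1\oplus\dots\oplus K_i$. A member of $\cJ$ strictly below $K_i$ maps to $B$, so it either maps to $A$ or comes earlier in the list. Hence $K_i^-\to A_{i-1}$, and
\[
A_{i-1}\heq A_{i-1}\oplus K_i^-\sim A_{i-1}\oplus K_i=A_i .
\]
Thus $A\sim A_s$, and $A_s\sim A\oplus B$ by~\eqref{eq:J}. Symmetrically $B\sim A\oplus B$, so $A\sim B$.
\end{proof}

\begin{corollary}\label{cor:fo}
For every $\heq$-closed class $\cC$, the following are equivalent.
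\begin{enumerate}
\item $\cC$ is determined by $\hom_\N(\cF,\cdot)$ for some family $\cF$ of bounded treedepth.
\item $\cC$ admits a left query algorithm over $\B$.
\item $\cC$ is first-order definable.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(1)\Rightarrow(2)$, replace the members of $\cF$ by their components and apply Theorem~\ref{thm:finite}. For $(2)\Rightarrow(3)$, take a Boolean combination of canonical queries. The implication $(3)\Rightarrow(1)$ follows from Theorem~\ref{thm:djr}.
\end{proof}

In~\cite{CDKW}, the equivalence of (2) and (3) is derived from~\cite{Ros08}, and the case of a finite $\cF$ has a separate proof. Here both come from Theorem~\ref{thm:main}.

We next give a condition under which $\cF^*\subseteq\cF$. We use Roberson's version~\cite{Roberson} of the CFI graphs $G_0$ and $G_1$ of a connected graph $G$. Fix a vertex $w$ of $G$. The vertices of $G_i$ are the pairs $(v,S)$, where $S$ is a set of edges incident with $v$ such that $|S|\equiv i\pmod 2$ if $v=w$, and $|S|$ is even otherwise. Two vertices $(u,S)$ and $(v,S')$ are adjacent if $uv$ is an edge of $G$ that lies in both or neither of $S$ and $S'$. We color $(v,S)$ by $v$.

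Call a class $\cG$ of graphs \emph{CFI-closed} if $\hom(H,G_0)=\hom(H,G_1)$ for all $H\in\cG$ and all connected $G\notin\cG$. By~\cite[Theorem~3.13]{Roberson}, every class closed under weak oddomorphisms is CFI-closed.

\begin{theorem}\label{thm:cfi}
Let $\cG$ be a minor-closed and CFI-closed class of graphs of bounded treedepth. Then counting does not help for the family $\cF$ of connected instances whose Gaifman graph is in $\cG$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite}, it suffices to show that $\cF^*\subseteq\cF$. Let $K$ be a connected core whose Gaifman graph $G$ is not in $\cG$. We show that $K\to K[G_0]$, that $K\not\to K[G_1]$, and that these two instances have the same counts from $\cF$. This gives $K\notin\cF^*$.

The map $v\mapsto(v,\emptyset)$ is a morphism from $G$ to $G_0$, so $K\to K[G_0]$. Suppose that $g\colon K\to K[G_1]$ is a homomorphism. As $K$ is a core, $c\circ g$ is an automorphism, so $g\circ(c\circ g)^{-1}$ is a morphism from $G$ to $G_1$. It selects a set of edges of $G$ in which $w$ is the only vertex of odd degree, which is impossible.

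Let $F\in\cF$ and $h\colon F\to K$. Neither $G_0$ nor $G_1$ has an edge between vertices of the same color. Hence $\mor(F_h,G_i)=\mor(H,G_i)$, where $H$ is obtained from $F_h$ by contracting all such edges. The graph $H$ is a minor of $F_h$, so it lies in $\cG$, and its coloring is a graph homomorphism to $G$.

For any graph homomorphism $\psi\colon H\to G$, the lifts of $\psi$ to $G_1$ are the solutions of a linear system over the two-element field. Its unknowns are the bits of the sets $S$ assigned to the vertices of $H$. The lifts to $G_0$ are the solutions of the associated homogeneous system, so there are at least as many of them. Summed over all $\psi$, the two numbers are equal, because $\cG$ is CFI-closed. Hence they are equal for each $\psi$, and $\mor(H,G_0)=\mor(H,G_1)$. By~\eqref{eq:lift}, $\hom(F,K[G_0])=\hom(F,K[G_1])$.
\end{proof}

The graphs with a $k$-pebble forest cover of depth $q$ form a minor-closed and CFI-closed class. This is how Adler, Fluck, Seppelt, and Spitzer~\cite{AFSS} prove that the class is homomorphism distinguishing closed. Further examples, such as the graphs of vertex cover number at most $d$, are given by Neuen and Seppelt~\cite{NS}. Theorems~\ref{thm:djr} and~\ref{thm:cfi} now yield the following.

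\begin{corollary}\label{cor:logic}
Let $k,q\ge1$ be finite. For every class $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ is $\heq$-closed and closed under $\LC^k_q$-equivalence.
\item $\cC$ is definable by a finite Boolean combination of canonical queries of members of $\cT^k_q$.
\end{enumerate}
\end{corollary}

The queries in (2) can be written with $k$ variables and quantifier rank $q$~\cite{Paine}. Statement (1) does not require $\cC$ to be defined by a single sentence, or even to be decidable. For instance, the number of answers to a first-order query of rank $s$ with $r$ free variables is invariant under $\LC^{r+s}_{r+s}$-equivalence. So any $\heq$-closed class determined by the answer counts of finitely many first-order queries is a Boolean combination of conjunctive queries. The same holds for queries with nested aggregation, which translate into counting logic of finite rank~\cite{HLNW}.

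\section{Beyond Bounded Treedepth: When Does Counting Help?}

We give two converses. The first shows that Corollary~\ref{cor:fo} holds under no weaker restriction on Gaifman graphs.

\begin{theorem}\label{thm:converse}
Assume that the schema has a relation symbol of arity at least two. Let $\cG$ be any class of connected graphs, and let $\cF$ be the family of instances whose Gaifman graph is in $\cG$. The following are equivalent.
\begin{enumerate}
\item $\cG$ has bounded treedepth.
\item Every $\heq$-closed class determined by $\hom_\N(\cF,\cdot)$ admits a left query algorithm over $\B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:fo} gives $(1)\Rightarrow(2)$. If (1) fails, then depth-first search shows that the members of $\cG$ contain arbitrarily long paths. Given a member and a path in it, order the vertices so that the path is increasing. For each edge $uv$ with $u<v$, create the fact $R(u,v,\dots,v)$, where $R$ is a fixed symbol of arity at least two. This defines an instance in $\cF$.

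Read the facts of this form as arcs. The length of a longest directed walk is invariant under $\heq$, and it takes arbitrarily large finite values on the instances just defined. So $\cF$ has infinitely many pairwise inequivalent members, and these have distinct Boolean profiles over $\cF$. Consequently, uncountably many $\heq$-closed classes are determined by $\hom_\N(\cF,\cdot)$. Only countably many classes admit a left query algorithm over $\B$.
\end{proof}

The second converse compares counting with existence for the same infinite family. It extends the observation about trees in~\cite{CDKW}. Like that observation, it uses the invariance of the basic linear programming relaxation under color refinement~\cite{BD}. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

\begin{theorem}\label{thm:help}
For every $d\geq1$, there is a schema over which counting helps for every family $\cF\supseteq\cT^2_\infty$ whose members have $d$-degenerate Gaifman graphs.
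\end{theorem}

\begin{proof}
Let $n=2d+2$, and take a binary symbol $R_{ij}$ for each $1\le i<j\le n$. Let $\cC$ consist of the instances $D$ for which there are probability distributions $\mu_i$ on $\dom(D)$ and $\nu_{ij}$ on $R_{ij}^D$ such that $\nu_{ij}$ has marginals $\mu_i$ and $\mu_j$. Distributions can be pushed forward along homomorphisms, so $\cC$ is $\heq$-closed.

We first check that $\cC$ is determined by $\hom_\N(\cF,\cdot)$. Let $D\in\cC$ and $D'$ have the same counts from $\cF$. By Theorem~\ref{thm:djr}, they satisfy the same $\LC^2_\infty$-sentences. Group the elements of both instances into types, according to the $\LC^2_\infty$-formulas in one free variable that they satisfy. On these two finite instances, each type is defined by a single formula. Hence each type has the same size in $D$ and in $D'$. Moreover, the number of $R_{ij}$-successors, or predecessors, of a given type that an element has depends only on its own type, and not on the instance.

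Now spread the $\mu_i$-mass of each type uniformly over the elements of that type in $D'$. Spread the $\nu_{ij}$-mass of each pair of types uniformly over the $R_{ij}$-facts of $D'$ between these types. The regularity just noted shows that the marginal conditions still hold. So $D'\in\cC$.

Let $A$ have domain $\{1,\dots,n\}$ and relations $R_{ij}^A=\{(i,j)\}$. Clearly $A\in\cC$. Let $B$ consist of the pairs $(i,S)$ with $i\in\dom(A)$, $S\subseteq\dom(A)\setminus\{i\}$, and $|S|\le d$. Let $R_{ij}^B$ contain $((i,S),(j,S'))$ whenever $j\in S$ or $i\in S'$. If $B$ were in $\cC$, then $\Pr_{\mu_i}[j\in S]+\Pr_{\mu_j}[i\in S]\ge1$ for all $i<j$. Summing these inequalities would give $\binom n2\le dn$, which is false. So $B\notin\cC$.

It remains to show that $A$ and $B$ have the same Boolean profile over $\cF$. We have $B\to A$ by projection. Conversely, let $F\in\cF$ and $h\colon F\to A$. By degeneracy, the Gaifman graph of $F$ has an orientation with all out-degrees at most $d$. Sending $v$ to the pair $(h(v),\{h(u):u\text{ is an out-neighbor of }v\})$ defines a homomorphism $F\to B$.
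\end{proof}

Graphs of treewidth less than $k$ are $(k-1)$-degenerate. Together with Theorem~\ref{thm:cfi}, this settles the question for the whole two-parameter hierarchy.

\begin{corollary}
Let $2\le k<\infty$ and $1\le q\le\infty$. Counting helps for $\cT^k_q$ over some schema if and only if $q=\infty$.
\end{corollary}

\section{Right Query Algorithms}

A \emph{right query algorithm over $\N$} for $\cC$ consists of instances $F_1,\dots,F_k$ and a set $X\subseteq\N^k$ such that $A\in\cC$ exactly when $(\hom(A,F_1),\dots,\hom(A,F_k))\in X$. Over $\B$, membership may depend only on which of these numbers are non-zero. We call the algorithm \emph{semialgebraic} if membership in $X$ depends only on the signs of finitely many real polynomials. On this side, one cannot hope to keep the same targets.

\begin{example}
Consider one binary relation. Let $F_1$ be the sum of a directed $2$-cycle and a loop, and let $F_2$ be the sum of three loops. A connected instance has three homomorphisms to $F_2$. It has three to $F_1$ if it is $2$-colorable, and one otherwise. So $A$ is $2$-colorable exactly when $\hom(A,F_1)=\hom(A,F_2)$, although every instance maps to both targets.
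\end{example}

\begin{theorem}\label{thm:right}
For every $\heq$-closed class $\cC$, the following are equivalent.
\begin{enumerate}
\item $\cC$ admits a semialgebraic right query algorithm over $\N$.
\item $\cC$ admits a right query algorithm over $\B$.
\end{enumerate}
\end{theorem}

The new targets are built as follows. For instances $M$ and $M'$, let $\Iso(M,M')$ be the instance whose elements are the bijections $\dom(M)\to\dom(M')$. It has the fact $R(p_1,\dots,p_r)$ if the map $(a_1,\dots,a_r)\mapsto(p_1(a_1),\dots,p_r(a_r))$ sends $R^M$ onto $R^{M'}$. The next lemma is essentially part of Lov\'asz's work on cancellation~\cite{Lov71}.

\begin{lemma}\label{lem:iso}
We have $A\to\Iso(M,M')$ if and only if $\hom(Z,M)=\hom(Z,M')$ for all $Z\to A$.
\end{lemma}

\begin{proof}
If $z\mapsto p_z$ is a homomorphism $Z\to\Iso(M,M')$, then sending $g$ to the map $z\mapsto p_z(g(z))$ is a bijection from the homomorphisms $Z\to M$ to the homomorphisms $Z\to M'$.

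For the converse, expand $M\otimes A$ and $M'\otimes A$ by one unary relation for each $a\in\dom(A)$, marking the pairs with second coordinate $a$. Expand $A$ in the same way. Let $\hat Z$ be an instance over the larger schema, with reduct $Z$, and let $t$ be its number of homomorphisms to the expansion of $A$. The counts from $\hat Z$ to the two expanded products are $t\hom(Z,M)$ and $t\hom(Z,M')$. They are equal, since $t>0$ implies $Z\to A$.

Finite structures with the same counts from all finite structures are isomorphic~\cite{Lov67}. An isomorphism between the expanded products has the form $(x,a)\mapsto(p_a(x),a)$, and then $a\mapsto p_a$ is a homomorphism $A\to\Iso(M,M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
The implication $(2)\Rightarrow(1)$ is clear. For the converse, consider the finitely many monomials $\alpha$ that occur in the polynomials of the algorithm. By Proposition~\ref{prop:basic}, the value of $\alpha$ on an input $W$ is $\hom(W,M_\alpha)$, where $M_\alpha$ is the corresponding product of the $F_i$. The empty product is the one-element instance with all facts. Let $\cD$ consist of all the $M_\alpha$ and all the $\Iso(M_\alpha,M_\beta)$.

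Suppose that $A$ and $B$ map to the same members of $\cD$. Then $A\oplus B$ maps to these members and no others. By symmetry, it suffices to show that $A\in\cC$ if and only if $A\oplus B\in\cC$.

Call $\alpha$ \emph{live} if $A\to M_\alpha$. Put live monomials $\alpha$ and $\beta$ in the same \emph{block} if $A\to\Iso(M_\alpha,M_\beta)$; by Lemma~\ref{lem:iso}, this is an equivalence relation. For each pair of live monomials in different blocks, the lemma gives an instance $Z_j\to A$ on which their values differ. All live monomials are positive on every $Z_j$.

Let $Z=\bigoplus_j n_jZ_j$. For live $\alpha$ and $\beta$ in different blocks, $\log\hom(Z,M_\alpha)-\log\hom(Z,M_\beta)$ is a non-zero linear form in the $n_j$. Choose positive integers $n_j$ at which none of these forms vanishes. Then the monomials in a block $L$ have a common value $\lambda_L>0$ on $Z$, and different blocks have different values.

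Let $W$ be $A$ or $A\oplus B$. The monomials that are not live vanish on $W$. By Lemma~\ref{lem:iso}, those in a block $L$ have a common value $w_L>0$ on $W$. So each polynomial of the algorithm takes on $W\oplus nZ$ the value
\[
\sum_L c_L\,w_L\,\lambda_L^{\,n},
\]
where $c_L$ is the sum of its coefficients over the block $L$. If all $c_L$ are zero, this value is zero. Otherwise, for large $n$, it has the sign of the non-zero $c_L$ with the largest $\lambda_L$. In both cases the sign does not depend on the choice of $W$.

Thus, for large $n$, the algorithm gives the same answer on $A\oplus nZ$ and on $A\oplus B\oplus nZ$. Since $Z\to A$, these instances are equivalent to $A$ and to $A\oplus B$, respectively.
\end{proof}

The proof matches the signs of the polynomials, and not the counts themselves. The general case of the question from~\cite{CDKW} therefore remains open.

\begin{question}
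Does Theorem~\ref{thm:right} hold for an arbitrary acceptance set $X$?
\end{question}

\section{Summary and Further Questions}

For classes closed under homomorphic equivalence, the left counts from all instances of treedepth at most $q$ are worth no more than finitely many existence tests of the same treedepth. Among restrictions on Gaifman graphs, bounded treedepth is exactly what makes such a finite replacement possible.

\medskip\noindent\textbf{Adaptive query algorithms}\quad
Two adaptive left queries over $\N$ decide whether a digraph has a directed cycle~\cite{CKK}, a property that is $\heq$-closed and not first-order definable. Corollary~\ref{cor:fo} shows that this needs queries of unbounded treedepth. If all the queries of an adaptive algorithm have treedepth at most $q$, then the class it decides is determined by $\hom_\N(\cT_q,\cdot)$, however many queries it asks. If that class is $\heq$-closed, it has a non-adaptive algorithm over $\B$.

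\medskip\noindent\textbf{Other families}\quad
Theorems~\ref{thm:cfi} and~\ref{thm:help} do not decide, for every minor-closed class of Gaifman graphs, whether counting helps for the same family. They leave open the classes of bounded treedepth that are not CFI-closed, and the classes that contain all paths but not all trees. We also do not know whether the pairwise statement of Theorem~\ref{thm:main} holds for $\cT^k_q$ when $2\le k<q<\infty$. Our proof for these families links $A$ and $B$ by a finite chain of replacements, where Theorem~\ref{thm:main} needs only one.

\end{document}
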